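\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\N}{\mathfrak N}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Lab}{\operatorname{\mathbf{Lab}}}

\begin{document}

\title{A short proof of the peripheral filling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dehn filling theorem for relatively hyperbolic groups, with no assumptions on torsion or finite generation. A van Kampen diagram of bounded area over a deep filling can be turned into a diagram over the original group, with the same boundary length. An elementary cutting argument extends the resulting isoperimetric inequality to all areas, and every part of the theorem follows. The only group theoretic result used without proof is van Kampen's lemma.
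\end{abstract}

\section{Introduction}

A cusp of a finite volume hyperbolic $3$--manifold can be closed up by gluing in a solid torus. Thurston \cite{Th} proved that the result is again hyperbolic, once finitely many gluings are excluded at each cusp. On the fundamental group, the operation kills one element of the cusp subgroup.

The algebraic version starts with a group $G$, subgroups $\Hl$, and a collection $\N=\{N_\lambda\}_{\lambda\in\Lambda}$ of normal subgroups $N_\lambda\lhd H_\lambda$. The \emph{peripheral filling} $G(\N)$ is the quotient of $G$ by the normal closure of $\bigcup_\lambda N_\lambda$. Our aim is a new proof of the following theorem of Osin \cite[Theorem 1.1]{Osi}. For finitely generated torsion free groups it was obtained independently by Groves and Manning \cite{GM}.

\begin{thm}\label{main}
Let $G$ be hyperbolic relative to $\Hl$. There is a finite set $\F\subseteq G\setminus\{1\}$ such that, whenever the subgroups $N_\lambda\lhd H_\lambda$ are all disjoint from $\F$,
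\begin{enumerate}
\item[1)] each natural map $H_\lambda/N_\lambda\to G(\N)$ is injective;
\item[2)] $G(\N)$ is hyperbolic relative to $\{H_\lambda/N_\lambda\}_{\lambda\in\Lambda}$.
\end{enumerate}
Furthermore, for each finite $S\subseteq G$ there is a finite set $\F(S)\subseteq G\setminus\{1\}$ such that $G\to G(\N)$ is injective on $S$ whenever all $N_\lambda$ are disjoint from $\F(S)$.
\end{thm}

The set $\F$ is explicit. Suppose that a finite relative presentation of $G$ has relators of length at most $M$ and isoperimetric constant $C$, where $C,M$ are positive integers. Then $\F$ can be taken to consist of the non--trivial products of at most $10^6C^2M^5$ peripheral letters occurring in the relators or their inverses. The filled presentation has isoperimetric constant $2C$.

The earlier proofs go through the geometry of hyperbolic spaces. Osin estimates isolated components of quasi--geodesic polygons in the relative Cayley graph, and applies the estimate to diagrams with holes and cut systems. Groves and Manning construct preferred paths and a homological bicombing on a cusped space. The approach of Dahmani, Guirardel and Osin \cite{DGO} (see also \cite{Gui}) combines a cone--off construction, the Cartan--Hadamard theorem and rotating families. It also describes the kernel of the filling as a free product, a result whose proof was shortened in \cite{BDD} and which we do not address.

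Our proof uses no hyperbolic space. It works directly from the isoperimetric definition of relative hyperbolicity and has two ingredients. The first is that a diagram over $G(\N)$ with few relator cells cannot detect the filling. After adjacent peripheral cells are merged, each interior peripheral cell has a short label, which must be trivial already in $G$. Each remaining peripheral cell can be corrected by changing one boundary letter. So words of small area satisfy the isoperimetric inequality of $G$. The second ingredient is that a linear isoperimetric inequality for words of small area implies one for all words. This gives 2), and the injectivity statements follow by applying the first ingredient to words of length one and two.

The second ingredient is a relative form of Gromov's local--to--global principle \cite[6.8]{Gro}; see also \cite{Bow,Ols,Pap}. We prove it in full, adapting Bowditch's method \cite{Bow} of cutting a loop along a chord whose length is comparable to the square root of the area. The closest precedent for the overall strategy is the work of Dahmani \cite{Dah} and Dahmani--Guirardel \cite{DG} on detecting relative hyperbolicity and presenting parabolic subgroups. They use Papasoglu's form of the principle, transfer small diagrams between an exact and a truncated relative presentation, and deduce an injectivity statement from the isoperimetric inequality. The principle has also been applied to random quotients of free products \cite{EKMNS}. Merging peripheral cells is a standard device \cite{RHG,DG}, and the enlargement of the generating set in Section 5 comes from \cite{Osi}. What we add is the observation that this strategy proves Theorem \ref{main}, and that it becomes very short if one counts only relator cells and allows boundary letters to change within their cosets.

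Section 2 contains the definitions. The two ingredients occupy Sections 3 and 4, which are independent of each other. The theorem is deduced in Section 5.

\section{Preliminaries}

\noindent{\bf Relatively hyperbolic groups.} We use the same definition as \cite{Osi,RHG}. Let $X$ be a subset of $G$ that generates $G$ together with the subgroups $\Hl$, and put
$$
F=\left(\ast_{\lambda\in\Lambda}H_\lambda\right)\ast F(X),\qquad
\mathcal A=X^{\pm1}\sqcup\bigsqcup_{\lambda\in\Lambda}H_\lambda .
$$
All words are in the alphabet $\mathcal A$, and $\|W\|$ is the length of $W$. Letters from the groups $H_\lambda$ are called \emph{peripheral}, and a word whose letters all lie in $H_\lambda$ is an \emph{$H_\lambda$--word}. We admit the identity of each $H_\lambda$ as a letter. This does not affect the next definition, since such letters can be deleted from any word.

\begin{defn}\label{rh}
The group $G$ is \emph{hyperbolic relative to} $\Hl$ if there are a finite set $X$ as above, a finite set $\R$ of words representing $1$ in $G$, and a constant $C$ with the following property. Every word $W$ representing $1$ in $G$ is equal in $F$ to a product of at most $C\|W\|$ conjugates of elements of $\R^{\pm1}$.
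\end{defn}

Fix such data. We may assume that the words in $\R$ are non--empty and cyclically reduced, that $\R$ is closed under inversion and cyclic shifts, and that $C$ is a positive integer. Let $M$ be a positive integer bounding the lengths of the words in $\R$.

\medskip
\noindent{\bf Area in a filling.} For any collection $\N$, the group $G(\N)$ is the quotient of
$$
F(\N)=\left(\ast_{\lambda\in\Lambda}H_\lambda/N_\lambda\right)\ast F(X)
$$
by the normal closure of the image of $\R$. Call a word $W$ \emph{null} if it represents $1$ in $G(\N)$. Its \emph{area} $A(W)$ is the least number of conjugates of elements of $\R$ whose product equals $W$ in $F(\N)$. The area depends only on the conjugacy class of $W$ in $F(\N)$, and $A(UV)\le A(U)+A(V)$ for null words $U,V$. Projecting from $F$ to $F(\N)$, we see that
\begin{equation}\label{old}
A(W)\le C\|W\|\quad\text{if $W$ represents $1$ in $G$.}
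\end{equation}

\medskip
\noindent{\bf Van Kampen diagrams.} Let $\Delta$ be a finite connected graph embedded in the plane, with loops and multiple edges allowed. Suppose that its oriented edges are labelled by letters of $\mathcal A$, opposite orientations carrying inverse letters. We write $\Lab(p)$ for the label of a path $p$. The bounded faces of $\Delta$ are its \emph{cells}. Going counterclockwise around a cell $\Pi$, or around the whole of $\Delta$, gives a closed path $\partial\Pi$, respectively $\partial\Delta$. These paths need not be simple. Each edge has two sides, and each side is accounted for exactly once by one of these paths.

We call $\Delta$ a \emph{diagram} if each cell $\Pi$ is assigned one of the following types:
\begin{itemize}
\item an \emph{$\R$--cell}, for which $\Lab(\partial\Pi)\in\R$;
\item an \emph{$N_\lambda$--cell}, for which $\Lab(\partial\Pi)$ is an $H_\lambda$--word representing an element of $N_\lambda$.
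\end{itemize}
Cells of the second kind are \emph{peripheral}. Since the alphabets $H_\lambda$ are disjoint, peripheral cells that share an edge have the same $\lambda$. The \emph{area} of $\Delta$ is its number of $\R$--cells.

The next lemma is van Kampen's lemma in the form we need.

\begin{lem}\label{vK}
\begin{enumerate}
\item[(a)] The boundary label $W$ of a diagram of area $n$ is null, and $A(W)\le n$. If the labels of all cells represent $1$ in $G$, then so does $W$.
\item[(b)] Let $\Delta$ have area $n$, and let $\partial\Delta=uv$ with $u,v$ non--trivial paths. If $p$ is a simple (possibly trivial) path in $\Delta$ from the origin of $u$ to its terminus, then $\Lab(up^{-1})$ and $\Lab(pv)$ are null, and the sum of their areas is at most $n$.
\item[(c)] Every null word $W$ is the boundary label of a diagram of area $A(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Puncture the plane once in each cell. The punctured plane deformation retracts to $\Delta$. In its fundamental group, a counterclockwise simple closed curve is a product of conjugates of the loops $\partial\Pi$, one for each puncture enclosed. Applying this to a curve $c$ that runs parallel to $\partial\Delta$ in the outer face gives (a).

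For (b), extend $p$ through the outer face, at the two corners where $u$ and $v$ meet, to a simple arc with ends on $c$. The arc divides the disc bounded by $c$ into two discs, whose boundaries are homotopic to $up^{-1}$ and $pv$. Each puncture lies in exactly one of them.

For (c), take $X\sqcup\bigsqcup_\lambda H_\lambda$ as an ordinary generating set. The words in $H_\lambda^{\pm1}$ representing elements of $N_\lambda$, for all $\lambda$, are defining relators of $F(\N)$. So $W$ is freely equal to a product of conjugates of such relators and of $A(W)$ relators from $\R$. The usual construction \cite[Ch.~V, \S1]{LS} starts with one cell for each factor and folds the boundary, possibly discarding cells. Any cancelling pairs in $W$ are restored by attaching pendant edges. The resulting diagram has area at most $A(W)$, and (a) gives equality.
\end{proof}

\section{Lifting diagrams of small area}

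Let $\Omega$ be the finite set of peripheral letters that occur in $\R$. For a positive integer $K$, let $\F_K$ be the set of non--trivial elements of $G$ that are products of at most $MK$ letters from $\Omega$. This set is finite.

\begin{defn}
A \emph{modification} of a word $W$ is a word obtained by replacing some of its peripheral letters $h\in H_\lambda$ with letters from the corresponding cosets $hN_\lambda$.
\end{defn}

Modification preserves both the length of a word and its value in $F(\N)$. If an $H_\lambda$--word has a modification representing $1$ in $G$, then the word itself represents an element of $N_\lambda$.

\begin{prop}\label{lift}
Suppose that $N_\lambda\cap\F_K=\emptyset$ for all $\lambda$. Then every null word $W$ with $A(W)\le K$ has a modification that represents $1$ in $G$. In particular, $A(W)\le C\|W\|$.
\end{prop}

\begin{proof}
The second claim follows from the first and (\ref{old}). By Lemma \ref{vK}(c), it suffices to prove the first claim for the boundary label $W$ of an arbitrary diagram $\Delta$ of area at most $K$. We use induction on the number of edges of $\Delta$.

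\smallskip
\noindent{\bf Case 1.} \emph{Some edge $e$ lies between two distinct peripheral cells.} Both are $N_\lambda$--cells for the same $\lambda$. Write their boundaries as $ue$ and $e^{-1}v$. Erasing $e$ merges them into one cell with boundary $uv$, which is again an $N_\lambda$--cell. The boundary of $\Delta$ is unchanged, and the inductive hypothesis applies.

\smallskip
\noindent{\bf Case 2.} \emph{Some edge $e$ has the same $N_\lambda$--cell $\Pi$ on both sides.} Then removing $e$ leaves two components: a graph $\Delta_1$ containing $\partial\Delta$, and a graph $\Delta_0$ lying in a cell $\Pi_1$ of $\Delta_1$. With suitable base points and orientation of $e$,
$$
\partial\Pi=e\,(\partial\Delta_0)^{-1}e^{-1}\,\partial\Pi_1 .
$$
The graph $\Delta_0$ is a diagram of area at most $K$ with fewer edges than $\Delta$, and its boundary label is an $H_\lambda$--word. By induction this word represents an element of $N_\lambda$. Since $N_\lambda\lhd H_\lambda$, so does $\Lab(\partial\Pi_1)$. Thus $\Delta_1$ is a diagram with boundary label $W$, and the inductive hypothesis applies to it.

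\smallskip
\noindent{\bf Case 3.} \emph{No edge has peripheral cells on both sides.} Let $\Pi$ be an $N_\lambda$--cell. Across each of its edges lies either an $\R$--cell or the outer face.

If $\Pi$ has no edge on $\partial\Delta$, then $\partial\Pi$ consists of distinct edges of $\R$--cells. Its label is therefore a product of at most $MK$ letters from $\Omega$. This product lies in $N_\lambda$, which avoids $\F_K$, so it equals $1$ in $G$.

If $\Pi$ has an edge on $\partial\Delta$, choose one. Reading from this edge, write $\Lab(\partial\Pi)$ as $hU$, where $h$ is a letter, and let $g\in N_\lambda$ be the value of $hU$. Replace the label $h$ with $g^{-1}h\in hN_\lambda$. The label of $\Pi$ now represents $1$ in $G$, and no other cell is affected.

After doing this for every peripheral cell that has an edge on $\partial\Delta$, all cell labels represent $1$ in $G$. By Lemma \ref{vK}(a), so does the new boundary label, which is a modification of $W$.
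\end{proof}

\section{Cutting diagrams}

In this section $\N$ is arbitrary. Our goal is the following local--to--global statement.

\begin{prop}\label{global}
Let $K=10^6C^2M^4$. If $A(W)\le C\|W\|$ for all null words $W$ of area at most $K$, then $A(W)\le 2C\|W\|$ for all null words $W$.
\end{prop}

We need two ways of simplifying a null word. The first reduces its area.

\begin{lem}\label{peel}
If $W$ is a null word of area $n\ge1$, then there is a null word $W'$ of area $n-1$ with $\|W'\|\le\|W\|+M$.
\end{lem}

\begin{proof}
Take a diagram of area $n$ with boundary label $W$. As long as a diagram has cells, some edge lies between a cell and the outer face. Erasing this edge gives a diagram with one cell fewer, in whose boundary the edge is replaced by the rest of the boundary of that cell. Repeat this until an $\R$--cell disappears for the first time.

Each erasure before the last replaces a letter from some $H_\lambda$ by an $H_\lambda$--word with the same value in $F(\N)$. So just before the last erasure the boundary label equals $W$ in $F(\N)$ and consists of at most $\|W\|$ blocks, each a letter of $X^{\pm1}$ or an $H_\lambda$--word for some $\lambda$. The last erasure splits one block into at most two and inserts at most $M-1$ letters between them. Multiplying out each block, we get a word $W'$ of length at most $\|W\|+M$.

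Lemma \ref{vK}(a) gives $A(W')\le n-1$. In $F(\N)$ the words $W$ and $W'$ differ by one conjugate of a relator, so $A(W')\ge n-1$.
\end{proof}

The second cuts a word along a short chord.

\begin{lem}\label{chord}
Let $W$ be a null word of length $\ell\ge4$ and area $n\ge1$. Then there are a cyclic shift $UV$ of $W$ with $\|U\|,\|V\|\ge\lfloor\ell/4\rfloor$, and a word $P$ with $\|P\|\le3M\sqrt n$, such that $UP^{-1}$ and $PV$ are null and
$$
A(UP^{-1})+A(PV)=n .
$$
\end{lem}

\begin{proof}
Take a diagram $\Delta$ of area $n$ with boundary label $W$, and write $\partial\Delta=q_1q_2q_3q_4$, where each $q_i$ has length at least $\lfloor\ell/4\rfloor$. Call a path in $\Delta$ a \emph{step} if it has at most $M$ edges or its label is an $H_\lambda$--word for some $\lambda$. The label of a step is equal in $F$ to a word of length at most $M$.

It suffices to join $q_1$ to $q_3$, or $q_2$ to $q_4$, by a concatenation $p$ of at most $3\sqrt n$ steps. Indeed, deleting closed subpaths does not increase the number of steps, so we may take $p$ to be simple. Its ends divide $\partial\Delta$ into two paths, each containing some $q_i$. Let $U,V$ be their labels, and let $P$ be a shortest word equal to $\Lab(p)$ in $F$. Lemma \ref{vK}(b) gives $A(UP^{-1})+A(PV)\le n$, and subadditivity of area gives the opposite inequality.

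Define the \emph{height} of a vertex to be the least number of steps needed to reach it from $q_1$. Two vertices on the same edge, or on the boundary of the same cell, are joined by a step. Their heights therefore differ by at most $1$. Let $d$ be the least height of a vertex of $q_3$. If $d\le\sqrt n$ we are done, so assume that $d>\sqrt n$.

For $0\le j<d$, call an edge a \emph{$j$--edge} if its ends have heights $j$ and $j+1$. A cell has $j$--edges on its boundary for at most one value of $j$. Hence we can fix $j$ so that at most $n/d<\sqrt n$ of the $\R$--cells have $j$--edges.

Form a graph $\Gamma$ whose vertices are the cells of $\Delta$ and the four paths $q_1,\dots,q_4$. Each $j$--edge of $\Delta$ gives an edge of $\Gamma$, joining the two vertices of $\Gamma$ to which its sides belong. A path in $\Delta$ traverses $j$--edges an odd number of times if and only if exactly one of its ends has height at most $j$. So in $\Gamma$ every cell has even degree, while $q_2$ and $q_4$ have odd degree. The vertices $q_1$ and $q_3$ are isolated. Every component of a finite graph has an even number of vertices of odd degree, so some simple path in $\Gamma$ joins $q_2$ to $q_4$.

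This path gives $j$--edges $e_0,\dots,e_m$ and distinct cells $\Pi_1,\dots,\Pi_m$ such that $e_0$ lies on $q_2$, $e_m$ lies on $q_4$, and $e_{i-1},e_i$ lie on $\partial\Pi_i$. Choose an end $v_i$ of each $e_i$, and join $v_{i-1}$ to $v_i$ along $\partial\Pi_i$. We obtain a path in $\Delta$ from $q_2$ to $q_4$. Each $\R$--cell among the $\Pi_i$ contributes one step. Each maximal run of peripheral cells also contributes one step, because consecutive cells share an edge and hence have the same $\lambda$. There are fewer than $\sqrt n$ $\R$--cells in the sequence, so the number of steps is at most $2\sqrt n+1\le3\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
We prove a slightly stronger inequality, whose extra term pays for the chords. Put
$$
b=100\sqrt{CM^3},\qquad \psi(x)=\max\{x,\ 2x-b\sqrt x\}.
$$
Then $x\le\psi(x)\le2x$ for $x\ge0$, and $\psi(x)=2x-b\sqrt x$ for $x\ge b^2$. We show that every null word $W$ satisfies
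$$
A(W)\le C\psi(\|W\|),
$$
by induction on the pair $(n,\ell)=(A(W),\|W\|)$ in the lexicographic order.

We may assume that $n\ge1$, and hence $\ell\ge1$. Applying the inductive hypothesis to the word given by Lemma \ref{peel}, we obtain the rough bound
\begin{equation}\label{rough}
n\le2C(\ell+M)+1\le5CM\ell .
\end{equation}
If $\ell\le5b^2$, then $n\le25CMb^2\le K$. The assumption of the proposition then gives $n\le C\ell\le C\psi(\ell)$.

Suppose that $\ell>5b^2$. Take $U,V,P$ from Lemma \ref{chord}, and let $\ell_1,\ell_2,t$ be their lengths. Then $\ell_1+\ell_2=\ell$ and $\ell_i\ge\lfloor\ell/4\rfloor\ge\ell/5>b^2$. By (\ref{rough}),
$$
t\le3M\sqrt{5CM\ell}\le\frac{b\sqrt\ell}{12}<\frac{\ell}{5}.
$$
Thus $UP^{-1}$ and $PV$ are shorter than $W$ and have area at most $n$, so the inductive hypothesis applies to both. By concavity of the square root,
$$
\sqrt{\ell_1}+\sqrt{\ell_2}\ge\sqrt{\ell/5}+\sqrt{4\ell/5}\ge\tfrac43\sqrt\ell .
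$$
Therefore
\begin{align*}
n/C&\le\psi(\ell_1+t)+\psi(\ell_2+t)
\le2\ell+4t-b\left(\sqrt{\ell_1}+\sqrt{\ell_2}\right)\\
&\le2\ell+\tfrac13b\sqrt\ell-\tfrac43b\sqrt\ell=\psi(\ell).\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=10^6C^2M^4$ and $\F=\F_K$, and suppose that all $N_\lambda$ are disjoint from $\F$. Propositions \ref{lift} and \ref{global} give
\begin{equation}\label{new}
A(W)\le2C\|W\|\quad\text{for every null word }W.
\end{equation}
In particular, a null word of length at most $2$ has area at most $4C\le K$. By Proposition \ref{lift}, it has a modification representing $1$ in $G$. We use this twice.

First, if $h\in H_\lambda$ maps to $1$ in $G(\N)$, then the one--letter word $h$ is null. Hence some element of $hN_\lambda$ is trivial, that is, $h\in N_\lambda$. This proves 1).

Second, if $x,y\in X$ have the same image in $G(\N)$, then the word $xy^{-1}$ is null. It has no peripheral letters, so its only modification is itself, and $x=y$ in $G$. Thus $G\to G(\N)$ is injective on $X$.

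We can now regard $X$ as a subset, and the groups $H_\lambda/N_\lambda$ as subgroups, of $G(\N)$. Every word in the alphabet $X^{\pm1}\sqcup\bigsqcup_\lambda H_\lambda/N_\lambda$ is the image of a word in $\mathcal A$ of the same length. So (\ref{new}) says that $X$, the image of $\R$, and the constant $2C$ satisfy Definition \ref{rh} for $G(\N)$. This proves 2).

Finally, let $S\subseteq G$ be finite. For each $s\in S\setminus X$ choose a word $V_s$ representing $s$, add $s$ to $X$, and add $s^{-1}V_s$ to $\R$. Let $B\ge1$ bound the lengths of the words $V_s$. A word $W$ in the enlarged alphabet can be converted to a word in $\mathcal A$ of length at most $B\|W\|$ by at most $\|W\|$ applications of the new relators. Hence the enlarged data satisfy Definition \ref{rh} with constant $BC+1$. Let $\F(S)$ be the set $\F$ constructed from these data. If all $N_\lambda$ avoid $\F(S)$, then by the argument above $G\to G(\N)$ is injective on $X\cup S$.
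\end{proof}

\begin{rem}
The finiteness of $X$ and $\R$ was used only to ensure that $M$ and $\Omega$ are finite, and that the filled presentation is finite. Assertion 1) and inequality (\ref{new}) therefore hold, with the same proof, for any relative presentation with a linear isoperimetric inequality whose relators have bounded length and involve finitely many peripheral letters. These are the presentations that characterize hyperbolically embedded collections of subgroups \cite[Theorem 4.24]{DGO}.
\end{rem}

\end{document}
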